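\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}

\title{\bf Fractal Hamilton--Jacobi--KPZ equations:\\
a short proof of the large-time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karch and Woyczy\'nski proved that a solution of
$u_t=-\cL u+\lambda|\nabla u|^q$, where $\cL$ is a L\'evy operator,
approaches a multiple of the $\alpha$-stable kernel whenever its mass has a
finite limit. We deduce this theorem, in full generality, from Fourier
inversion and dominated convergence. We also give short proofs of their five
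theorems on the limit of the mass. Up to the critical exponent
$(N+\alpha)/(N+1)$, these follow from the asymptotics itself. Above it, one
space-time inequality replaces the decay estimates for the gradient.
\end{abstract}

\section{Introduction}

In the noiseless Kardar--Parisi--Zhang model \cite{KPZ}, the height of a
growing interface obeys the equation $h_t=\Delta h+\lambda|\nabla h|^2$.
Allowing particles to jump along the surface (cf.\ \cite{MW}), and admitting
other powers of the slope, leads to the problem
\begin{equation}\label{eq}
u_t=-\cL u+\lambda|\nabla u|^q,\qquad
u(\cdot,0)=u_0\in L^1(\R^N)\cap W^{1,\infty}(\R^N).
\end{equation}
Here $q\ge1$, $\lambda\ne0$, and
\begin{equation}\label{L}
\cL v(x)=-\sum_{j,k}Q_{jk}\partial_j\partial_kv(x)
-\int\big(v(x+y)-v(x)-y\cdot\nabla v(x)\mathbf 1_{\{|y|<1\}}\big)\,\Pi(dy),
\end{equation}
with a nonnegative-definite matrix $Q$ and a measure $\Pi$ on
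$\R^N\setminus\{0\}$ that integrates $\min(1,|y|^2)$. The sign of $\lambda$
determines the direction in which the mass $M(t)=\int u(x,t)\,dx$ moves:
\begin{itemize}
\item in the {\it deposition case}, $\lambda>0$, it is nondecreasing;
\item in the {\it evaporation case}, $\lambda<0$, it is nonincreasing.
\end{itemize}

For $\cL=-\Delta$, the limit of the mass was studied in \cite{AB,BL,BK,LS},
and the asymptotic profiles in \cite{BKL,BGK,GL}. Karch and Woyczy\'nski
\cite{KW} treated perturbations of $(-\Delta)^{\alpha/2}$. The result they
call their main theorem, \cite[Thm.~2.7]{KW}, says that $u$ is asymptotically
self-similar whenever $M(t)$ has a finite limit. Their Theorems 2.2--2.6 give
conditions under which the limit is finite, infinite, zero or positive.
Related nonlocal work includes the existence theory of Droniou and Imbert
\cite{DI}, the case $\alpha=1$ with small data \cite{IK}, and the
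nonlinearity $u^p$ \cite{FK}.

The purpose of this note is to give simpler proofs of the main theorem of
\cite{KW} and of these five companions. We regard the initial datum and the
nonlinear term together as one measure on space-time, whose total variation
can be read off from the mass. No result of \cite{KW} is used.

Section 2 contains the statements and compares the proofs with earlier ones.
The main theorem is proved in Section 3 and applied in Section 4 to exponents
up to the critical one. Section 5 gives a direct proof of the comparison
principle, which is needed only for the larger exponents treated in
Section 6.

We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, and $C_0$ for the space of
continuous functions vanishing at infinity. The symbols $\nabla$ and $*$ refer
to the variable $x$. Constants denoted by $C$ depend only on $N$, $\cL$ and
the exponents. Results of \cite{KW} are numbered as in its arXiv version.

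\section{Main results and comments}

The operator $\cL$ has the symbol
$$
a(\xi)=Q\xi\cdot\xi+\int\big(1-e^{iy\cdot\xi}
+iy\cdot\xi\,\mathbf 1_{\{|y|<1\}}\big)\,\Pi(dy).
$$
We use the two hypotheses of \cite{KW}.
\begin{itemize}
\item[(A)] $a(\xi)=\ell|\xi|^\alpha+k(\xi)$, where $\ell>0$, $0<\alpha\le2$,
and the operators $e^{-t\cK}$ with symbols $e^{-tk}$ are bounded on each
$L^r(\R^N)$, $1\le r\le\infty$, uniformly in $t>0$.
\item[(B)] $k(\xi)=o(|\xi|^\alpha)$ as $\xi\to0$.
\end{itemize}
As in \cite{KW}, we dilate $x$ so that $\ell=1$. Condition (A) with $r=2$
forces $\operatorname{Re}k\ge0$, that is,
\begin{equation}\label{re}
\operatorname{Re}a(\xi)\ge|\xi|^\alpha .
\end{equation}
By the L\'evy--Khintchine theorem \cite{Sato}, the functions $e^{-ta}$ are the
Fourier transforms of a convolution semigroup of probability measures, which
tend weakly to $\delta_0$ as $t\to0$. By \eqref{re}, these measures have the
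densities
\begin{equation}\label{P}
P_t(x)=(2\pi)^{-N}\int e^{ix\cdot\xi-ta(\xi)}\,d\xi .
\end{equation}
For $a(\xi)=|\xi|^\alpha$ this is the stable kernel
$p_\alpha(x,t)=t^{-N/\alpha}G(t^{-1/\alpha}x)$, whose profile $G$ is a bounded
probability density.

A {\it solution} of \eqref{eq} is a function $u\in C([0,\infty),L^1\cap C_0)$
such that $\nabla u$ is bounded on each strip $\R^N\times(0,T)$ and
\begin{equation}\label{duh}
u(t)=P_t*u_0+\lambda\int_0^tP_{t-s}*|\nabla u(s)|^q\,ds,\qquad t>0.
\end{equation}
This class contains the integrable solutions considered in \cite{KW}. In all
statements below $u$ is a solution, and it may change sign unless we say
otherwise. Its mass is monotone (see \eqref{M}), and we put
$$
M_\infty=\lim_{t\to\infty}M(t)\in[-\infty,\infty],\qquad
q_c=\frac{N+\alpha}{N+1}.
$$
We begin with the main theorem, \cite[Thm.~2.7]{KW}.

\begin{theorem}\label{th:self}
Assume {\rm(A)} and {\rm(B)}. If $M_\infty$ is finite, then
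\begin{equation}\label{lim1}
\lim_{t\to\infty}\|u(t)-M_\infty p_\alpha(t)\|_1=0 .
\end{equation}
If, moreover, $\sup_{t>0}t^{N(1-1/p)/\alpha}\|u(t)\|_p<\infty$ for some
$p\in(1,\infty]$, then
\begin{equation}\label{limr}
\lim_{t\to\infty}t^{N(1-1/r)/\alpha}\|u(t)-M_\infty p_\alpha(t)\|_r=0
\quad\mbox{for all } r\in[1,p).
\end{equation}
\end{theorem}

\begin{remark}
The proof in \cite{KW} has two stages. The linear asymptotics is obtained
first, from a weighted Taylor inequality applied to $e^{-t\cK}u_0$, which
calls for control of the first moment of that function, and from a density
argument. For the details, the reader is sent to earlier work of Biler, Karch
and Woyczy\'nski (cf.\ \cite{BKWa,BKWb}). The equation is then restarted at a
time $t_0$, and $t$ and $t_0$ are sent to infinity in turn. The later account
\cite{V} of the linear case with $k=0$ also goes through moments and density.

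The proof in Section 3 needs no moments, no derivatives of the kernel, no
approximation of the data and no restart. Its ingredients are classical: the
Fourier proof of the local limit theorem \cite[Ch.~XV]{F}, and Scheff\'e's
argument \cite{Sch}. Comparing kernels under the Duhamel integral is also a
known device for inhomogeneous heat equations; see, e.g., \cite{AA}.
\end{remark}

The next result contains \cite[Thms.~2.2 and 2.5]{KW}.

\begin{theorem}\label{th:sub}
Assume {\rm(A)} and {\rm(B)}, and let $1\le q\le q_c$. Then $M_\infty$ is zero
or infinite. In particular,
\begin{itemize}
\item[\rm(i)] if $\lambda>0$ and $0\le u_0\not\equiv0$, then $M_\infty=+\infty$;
\item[\rm(ii)] if $\lambda<0$ and $u\ge0$, then $M_\infty=0$.
\end{itemize}
\end{theorem}

\begin{remark}
The two cases have unrelated proofs in \cite{KW}. Part (i) follows \cite{LS}
and uses the Sobolev inequality, with a separate argument for $N=1$. Part (ii)
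uses a Poincar\'e-type inequality from \cite{BK}, a tail estimate, and a
radius adapted to the solution. Here both follow in a few lines from
Theorem \ref{th:self}. The underlying scaling balance is the familiar one,
cf.\ \cite{GL,LS}.
\end{remark}

For $q>q_c$ we recover \cite[Thms.~2.3 and 2.6]{KW}. The restriction
$\alpha>1$ is not repeated in the wording of the latter theorem, but it is
assumed in the existence theorem and in the gradient estimate on which that
theorem rests.

\begin{theorem}\label{th:super}
Assume {\rm(A)} with $\alpha\in(1,2]$, and let $q>q_c$.
\begin{itemize}
\item[\rm(i)] There is $\e_0=\e_0(N,\cL,q)>0$ such that the condition
\begin{equation}\label{small}
|\lambda|\,\|u_0\|_1^{q_c-1}\,\|\nabla u_0\|_\infty^{q-q_c}\le\e_0
\end{equation}
implies $|M_\infty-M(0)|\le\frac12\|u_0\|_1$. In particular, $M_\infty$ is
then finite.
\item[\rm(ii)] If $\lambda<0$ and $0\le u_0\not\equiv0$, then $M_\infty>0$,
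whatever the size of $u_0$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{small} holds when either of the two norms is small, the other
being fixed. In \cite{KW}, part (i) also assumes (B), and this scale-invariant
form of the condition is obtained only for $\cL=(-\Delta)^{\alpha/2}$. Both
parts are derived there from a time-weighted decay estimate for
$\|\nabla u(t)\|_{p_0}$, with an auxiliary exponent $p_0$.

We use Lemma \ref{lem:grad} instead. It is a form of the Marcinkiewicz
estimate for gradients known from parabolic equations with measure data; see
\cite{BDGO}, and \cite{APPS} for related fractional estimates in bounded
domains. We prove it by the kernel splitting customary for Riesz potentials
\cite[Ch.~V]{St}.
\end{remark}

The last statement is \cite[Thm.~2.4]{KW}, with an explicit bound. The
classical Cole--Hopf substitution replaces the iterated energy inequalities
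of \cite{KW,LS}.

\begin{theorem}\label{th:brown}
Let $\lambda>0$, $q\ge2$, $u_0\not\equiv0$, and suppose that
$Q\xi\cdot\xi\ge c|\xi|^2$ for some $c>0$. Then, with
$b=\lambda\|\nabla u_0\|_\infty^{q-2}/c$,
$$
M_\infty\le\frac1b\int(e^{bu_0}-1)\,dx<\infty .
$$
\end{theorem}

\begin{remark}
The longer arguments of \cite{KW} also give growth rates for $M(t)$ and decay
rates for $\nabla u$ (Theorems 4.1 and 3.9 there). We neither use nor reprove
these rates.
\end{remark}

\section{Self-similar asymptotics}

Define a signed measure on $\R^N\times[0,\infty)$ by
$$
\nu(dy,ds)=u_0(y)\,dy\,\delta_0(ds)+\lambda|\nabla u(y,s)|^q\,dy\,ds .
$$
Then \eqref{duh} reads
\begin{equation}\label{rep}
u(x,t)=\int_{\{s<t\}}P_{t-s}(x-y)\,\nu(dy,ds).
\end{equation}
We integrate in $x$. Since the nonlinear term has constant sign, Tonelli's
theorem gives
\begin{equation}\label{M}
M(t)=\nu(\{s<t\})=M(0)+\lambda\int_0^t\|\nabla u(s)\|_q^q\,ds .
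\end{equation}
Hence $M$ is continuous and monotone, and
\begin{equation}\label{var}
|\nu|(\{s<t\})=\|u_0\|_1+|M(t)-M(0)| .
\end{equation}
We shall use the dilation $S_tv(z)=t^{N/\alpha}v(t^{1/\alpha}z)$, for which
$$
S_tp_\alpha(t)=G,\qquad \|S_tv\|_r=t^{N(1-1/r)/\alpha}\|v\|_r .
$$

\begin{proof}[Proof of Theorem \ref{th:self}]
Fix $(y,s)$. For $t>s$, the probability density $g_t=S_t[P_{t-s}(\cdot-y)]$
is, by \eqref{P},
$$
g_t(z)=(2\pi)^{-N}\int
\exp\Big(i(z-t^{-1/\alpha}y)\cdot\xi-(t-s)\,a(t^{-1/\alpha}\xi)\Big)\,d\xi .
$$
By (B), the integrand tends to $e^{iz\cdot\xi-|\xi|^\alpha}$ as $t\to\infty$.
By \eqref{re}, its modulus is at most $e^{-|\xi|^\alpha/2}$ once $t\ge2s$.
Thus $g_t\to G$ pointwise. The functions $g_t$ and $G$ have the same integral,
and $0\le(G-g_t)_+\le G$, so
\begin{equation}\label{llt}
\|P_{t-s}(\cdot-y)-p_\alpha(t)\|_1=\|g_t-G\|_1=2\int(G-g_t)_+\,dz\to0 .
\end{equation}
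By \eqref{rep} and \eqref{M},
$$
\|u(t)-M(t)p_\alpha(t)\|_1\le
\int\mathbf 1_{\{s<t\}}\,\|P_{t-s}(\cdot-y)-p_\alpha(t)\|_1\,|\nu|(dy,ds).
$$
The measure $|\nu|$ is finite by \eqref{var}. The integrand is at most $2$,
and it tends to $0$ by \eqref{llt}. Dominated convergence and
$M(t)\to M_\infty$ give \eqref{lim1}.

Thus $S_tu(t)-M_\infty G$ tends to $0$ in $L^1$. Under the additional
hypothesis it is bounded in $L^p$. By H\"older's inequality it then tends to
$0$ in $L^r$ for $1\le r<p$, which is \eqref{limr}.
\end{proof}

\section{Mass evolution up to the critical exponent}

The critical exponent enters through the change of variables
\begin{equation}\label{scale}
\|\nabla v\|_r^r=t^{-\theta(r)}\|\nabla S_tv\|_r^r,\qquad
\theta(r)=\frac{(N+1)r-N}{\alpha}=1+\frac{N+1}{\alpha}(r-q_c).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sub}]
Suppose that $M_\infty$ is finite and nonzero. Since $\partial_1G\not\equiv0$,
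there is $\varphi\in C_c^\infty(\R^N)$ with $\int G\,\partial_1\varphi=1$.
Let $q'$ be the exponent conjugate to $q$. Integration by parts, H\"older's
inequality and \eqref{lim1} give
$$
\|\varphi\|_{q'}\,\|\nabla S_tu(t)\|_q\ge
\Big|\int S_tu(t)\,\partial_1\varphi\,dz\Big|\to|M_\infty|>0 .
$$
By \eqref{scale}, $\|\nabla u(t)\|_q^q\ge c\,t^{-\theta(q)}$ for some $c>0$ and
all large $t$. As $\theta(q)\le1$, the integral in \eqref{M} diverges, which
is a contradiction.

In case (i) we have $M_\infty\ge M(0)>0$, so $M_\infty=+\infty$. In case (ii)
we have $0\le M_\infty\le M(0)$, so $M_\infty=0$.
\end{proof}

\section{Comparison, uniqueness, and existence}

In this section we assume (A) with $\alpha>1$. We use the classical fact that
the stable profile satisfies $\nabla G\in L^1\cap L^\infty$ (see, e.g.,
\cite[Sec.~2]{V}). Since $\nabla P_t=e^{-t\cK}\nabla p_\alpha(t)$, it follows
from (A) and \eqref{scale} that
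\begin{equation}\label{ker}
\|\nabla P_t\|_r^r\le Ct^{-\theta(r)},\qquad 1\le r<\infty .
\end{equation}
In particular, $\nabla P$ is integrable on every strip $\R^N\times(0,T)$,
because $\theta(1)=1/\alpha<1$.

The maximum principles of \cite{DI,KW} are applied to solutions that have
first been shown to be classical. This step can be avoided by running the
usual argument at a maximum point directly on the integral equation.

Call $v\in C([0,\infty),C_0)$ a {\it supersolution} if $\nabla v$ is continuous
on $\R^N\times(0,\infty)$ and bounded on strips, and
\begin{equation}\label{sup}
v(t)\ge P_h*v(t-h)+\lambda\int_0^hP_s*|\nabla v(t-s)|^q\,ds,\qquad 0<h<t.
\end{equation}
Every solution $u$ is a supersolution. Indeed, the semigroup property gives
equality in \eqref{sup}, and
\begin{equation}\label{grad}
\nabla u(t)=\nabla P_t*u_0+\lambda\int_0^t\nabla P_{t-s}*|\nabla u(s)|^q\,ds .
\end{equation}
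The first term is continuous for $t>0$ by \eqref{re} and \eqref{P}. On each
strip, the second is the space-time convolution of an integrable function
with a bounded one, so it is continuous too.

\begin{proposition}\label{prop:comp}
If $u$ is a solution and $v$ is a supersolution, then
$$
u-v\le\sup_x\big(u(x,0)-v(x,0)\big)\quad\mbox{on }\R^N\times[0,\infty).
$$
Consequently, solutions are unique, $u_0\ge0$ implies $u\ge0$, and
\begin{equation}\label{lip}
\|\nabla u(t)\|_\infty\le\|\nabla u_0\|_\infty,\qquad t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $w=u-v$, and note that $\sup w(\cdot,0)\ge0$ because $w(0)\in C_0$. If the
claim fails, then for some $T,\e>0$ the supremum of $w-\e t$ over
$\R^N\times[0,T]$ exceeds $\sup w(\cdot,0)$. Since $w\in C([0,T],C_0)$, this
supremum is attained, at a point $(x_0,t_0)$ with $t_0>0$. There
$\nabla u=\nabla v$, so the function
$$
g=\lambda\big(|\nabla u|^q-|\nabla v|^q\big),
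$$
which is bounded and continuous on $\R^N\times(0,T]$, vanishes at $(x_0,t_0)$.
Also, $w(\cdot,t_0-h)\le w(x_0,t_0)-\e h$ for $0<h<t_0$. Subtracting
\eqref{sup} from the corresponding equality for $u$, we get
$$
\e h\le\int_0^h\big(P_s*g(t_0-s)\big)(x_0)\,ds .
$$
As $s\to0$ we have $P_s\to\delta_0$, so the integrand tends to $g(x_0,t_0)=0$.
This is a contradiction for small $h$.

Uniqueness follows, and so does positivity, since $0$ is a solution. The
choice $v(x,t)=u(x+y,t)$ gives $u(x,t)-u(x+y,t)\le\|\nabla u_0\|_\infty|y|$,
which is \eqref{lip}.
\end{proof}

\begin{remark}
Our theorems concern a given solution, but one always exists, by the standard
fixed point argument. Let $\Lambda=\|\nabla u_0\|_\infty$, and read
\eqref{grad} as an equation for $V=\nabla u$ in the set
$\{|V|\le2\Lambda\}\subset(L^1\cap L^\infty)(\R^N\times(0,T))$. By
\eqref{ker} and Young's inequality, the right-hand side is a contraction of
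this set when $|\lambda|\Lambda^{q-1}T^{1-1/\alpha}$ is small. Inserting the
fixed point into \eqref{duh} gives a solution on $[0,T]$. The proof of
\eqref{lip} applies on $[0,T]$, so the step can be repeated indefinitely with
the same $T$.
\end{remark}

\section{Mass evolution above the critical exponent}

Throughout this section $\Lambda=\|\nabla u_0\|_\infty$. If $u_0\equiv0$, then
$u\equiv0$ by uniqueness. We may therefore assume that $\|u_0\|_1>0$ and
$\Lambda>0$.

\begin{lemma}\label{lem:grad}
Assume {\rm(A)} with $\alpha>1$, and let $q>q_c$. There is $C_1=C_1(N,\cL,q)$
such that, for every $T>0$,
$$
\int_0^T\|\nabla u(t)\|_q^q\,dt\le
C_1\Lambda^{q-q_c}\big(\|u_0\|_1+|M(T)-M(0)|\big)^{q_c}.
$$
\end{lemma}

\begin{proof}
Let $\nu_T$ be the restriction of $\nu$ to $\{s<T\}$. By \eqref{var}, its total
variation is $m=\|u_0\|_1+|M(T)-M(0)|$. Set $P_t=0$ for $t\le0$. By
\eqref{grad}, on $\R^N\times(0,T)$ the function $\nabla u$ is the space-time
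convolution of $\nabla P$ with $\nu_T$.

Given $\delta>0$, split $\nabla P$ into its parts on $\{t<\delta\}$ and on
$\{t\ge\delta\}$, and write $\nabla u=V_1+V_2$ accordingly. Since
$\theta(1)<1<\theta(q)$, Minkowski's inequality and \eqref{ker} give
\begin{align*}
\iint|V_1|\,dx\,dt&\le m\int_0^\delta\|\nabla P_t\|_1\,dt
\le Cm\,\delta^{1-\theta(1)},\\
\iint|V_2|^q\,dx\,dt&\le m^q\int_\delta^\infty\|\nabla P_t\|_q^q\,dt
\le Cm^q\delta^{1-\theta(q)} .
\end{align*}
We have $|\nabla u|\le2\max(|V_1|,|V_2|)$, and $|\nabla u|\le\Lambda$ by
\eqref{lip}. Therefore
$$
|\nabla u|^q\le2\Lambda^{q-1}|V_1|+2^q|V_2|^q .
$$
Choose $\delta=(m/\Lambda)^{\alpha/(N+1)}$, so that
$\delta^{1-\theta(r)}=(m/\Lambda)^{q_c-r}$. Then each of the two terms on the
right has integral at most $C\Lambda^{q-q_c}m^{q_c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:super}]
(i) The function $\rho(T)=|M(T)-M(0)|/\|u_0\|_1$ is continuous, and
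$\rho(0)=0$. By \eqref{M}, Lemma \ref{lem:grad} and \eqref{small},
$$
\rho(T)\le C_1\e_0\,(1+\rho(T))^{q_c}.
$$
Fix $\e_0$ with $C_1\e_0(3/2)^{q_c}<1/2$. Then $\rho$ never takes the value
$1/2$, and hence stays below it.

(ii) By Proposition \ref{prop:comp}, $u\ge0$, so $M(t)=\|u(t)\|_1$. Suppose
that $M_\infty=0$. Being continuous, with $M(0)>0$, the mass takes arbitrarily
small positive values. In view of \eqref{lip}, there is a time $t_0$ such that
$M(t_0)>0$ and $u(t_0)$ satisfies \eqref{small}. Part (i), applied to the
solution $u(t_0+\cdot)$, gives $M_\infty\ge M(t_0)/2>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:brown}]
The function $a(\xi)-c|\xi|^2$ is again a L\'evy symbol. Thus (A) holds with
$\alpha=2$ and $\ell=c$, and Proposition \ref{prop:comp} applies. Put
$$
W(t)=P_t*e^{bu_0},\qquad v=b^{-1}\log W .
$$
Then $v\in C([0,\infty),C_0)$ and $v(0)=u_0$. Since $|\nabla W|\le b\Lambda W$,
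we have $|\nabla v|\le\Lambda$. The function $W$ is bounded below by a positive
constant, and away from $t=0$ it is a smooth solution of $W_t+\cL W=0$ with
bounded derivatives. Convexity of the exponential gives
$$
W(x+y,t)-W(x,t)\ge bW(x,t)\big(v(x+y,t)-v(x,t)\big).
$$
Using this and the chain rule in \eqref{L}, we obtain
$$
0=W_t+\cL W\le bW\big(v_t+\cL v-b\,Q\nabla v\cdot\nabla v\big).
$$
Hence $v_t+\cL v\ge bc|\nabla v|^2\ge\lambda|\nabla v|^q$. Integrating the
identity
$$
\frac{d}{ds}\,P_s*v(t-s)=-P_s*(v_t+\cL v)(t-s)
$$
over $0<s<h$ shows that $v$ satisfies \eqref{sup}. By Proposition
\ref{prop:comp} and the inequality $\log W\le W-1$,
$$
u(t)\le v(t)\le b^{-1}P_t*(e^{bu_0}-1).
$$
It remains to integrate in $x$. The function $e^{bu_0}-1$ is integrable because
$u_0\in L^1\cap L^\infty$.
\end{proof}

\end{document}
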